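\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\X{\mathscr{X}}

\begin{document}

\title{Multiplicative Series without Computer Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen proved that the multiplicative power series with multiplicative square
form an affine variety: truncation at a suitable degree $n$ is injective and has
Zariski-closed image. We give a shorter, self-contained proof which needs no
computer algebra. Larsen also obtained the value $n=16$. For this value we prove
that the image is closed, but for injectivity we still rely on one of his
machine computations.
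\end{abstract}
\maketitle

\section{Introduction}

Up to scalar factors, the theta series $\sum_{n\in\Z}q^{n^2}$ and its square both
have multiplicative coefficients. So do the Eisenstein series $E_4$ and
$E_4^2=E_8$. Coincidences of this kind among Hecke eigenforms have been
classified (see, e.g., \cite{Duke,Johnson}), and Larsen \cite{L} asked what
happens if modularity is not assumed. Let $\X$ be the set of complex power series
$$f=\frac1{2t}+q+a_2q^2+a_3q^3+\cdots,\qquad t\ne0,$$
such that the coefficients of positive degree in $f$, and also those in $tf^2$,
form a multiplicative sequence. Imposing these conditions only in degrees $\le n$
defines an affine variety $\X_n$, with coordinates $t^{\pm1},a_2,\dots,a_n$, and a
truncation map $\psi_n\colon\X\to\X_n$. We give a new proof of the main theorem
of \cite{L}:

\begin{thm}\label{main}
For all sufficiently large $n$, the map $\psi_n$ is injective and its image is
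Zariski closed in $\X_n$.
\end{thm}

Larsen adds that one can take $n=16$. Our proof of injectivity is not effective,
and on this point we fall short of an independent proof. What we show is the
following.

\begin{thm}\label{sixteen}
The image of $\psi_{16}$ is Zariski closed. Granting the machine computation
\cite[Lemma~5.2]{L}, $\psi_{16}$ is also injective.
\end{thm}

Only this last assertion uses a result of \cite{L}.

The original proof uses several Maple eliminations, one of which involves
equations up to degree $92$, to reduce to a sparse case. (Xiong's study
\cite{Xiong} of a related problem also rests on machine elimination.) We avoid
them by using quadratic information. If two solutions first differ in degree $k$,
the equations near degree $2k$ are quadratic in the difference. They also involve
unknown coefficients of degree about $k$, but a maximality argument produces a
pair for which these terms drop out. What remains can be solved by hand.

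For the sparse case we follow Larsen's strategy. The first non-zero coefficient
after $a_1$ is a common root of many ``Mandelbrot polynomials'', so it is an
algebraic integer, and its conjugates are too small. However, integrality now
comes from the Cauchy--Davenport theorem and a remark on integer-valued
polynomials, in place of exponential sums, a $2$-adic induction and a machine
search. The norm of $c^2-c$ replaces the capacity and discriminant estimates, and
root squaring with Harnack's inequality replaces the nested radicals and contour
integrals. The role of Mersenne and Fermat primes, the linear conditions of
Definition~\ref{deg}, Lemma~\ref{six}, and the comparison series in
Proposition~\ref{ones} are all adapted from \cite{L}.

Besides textbook algebra and function theory, we quote three facts. A sum of $j$
non-empty subsets of $\Z/r\Z$, $r$ prime, each of size $\ge s$, has size at least
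$\min(r,j(s-1)+1)$ \cite{Dav}. The product of the primes up to $x$ exceeds
$e^{0.84x}$ for $x\ge101$ \cite{RS}. The exponents $5\le\ell<521$ with $2^\ell-1$
prime are $5,7,13,17,19,31,61,89,107,127$ \cite{Rob}.

In \S2 we set up the equations and collect facts about prime powers. In \S3 we
analyze the first few coefficients. Mandelbrot polynomials are treated in \S4 and
sparse solutions in \S5. Theorems \ref{main} and \ref{sixteen} are proved in \S6
and \S7.

\section{Prime Powers}

A subscript on a series denotes a coefficient unless otherwise stated, and $\P$
is the set of prime powers. Write
$$A=\sum_{n\ge1}a_nq^n,\qquad a_1=1,\qquad A^2=\sum s_nq^n,\qquad b_n=a_n+ts_n,$$
so that the $b_n$ are the coefficients of $tf^2$. For $n>1$ not in $\P$, let $P_n$
denote the equations
$$a_n=a_ua_v,\qquad s_n=s_ua_v+b_us_v\qquad(n=uv,\ \ u,v>1\text{ coprime}).$$
Given the first, the second says that $b_n=b_ub_v$. A \emph{solution} is a pair
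$(t,A)$, over any field of characteristic $0$, with $t\ne0$ and satisfying all
$P_n$. A \emph{solution to order $m$} need only satisfy $P_n$ for $n\le m$. The
involution $(t,A(q))\mapsto(-t,-A(-q))$ preserves both notions. We record
\begin{align*}
P_6:&\quad 2a_5+2a_2a_4+a_3^2=a_3+2a_2b_2,\\
P_{10}:&\quad 2(a_9+a_2a_8+a_3a_7+a_4a_6)+a_5^2=a_5+2b_2(a_4+a_2a_3),\\
P_{12}:&\quad 2(a_{11}+a_2a_{10}+a_3a_9+a_4a_8+a_5a_7)+a_6^2
=2a_2a_4+b_3(2a_3+a_2^2).
\end{align*}
Call $k$ \emph{special} if $k,k+1\in\P$. Give $a_k$ weight $k-1$ and $t$ weight $0$.

\begin{lem}\label{weight}
In a solution to order $n+1$, $a_n$ is given by a universal polynomial of weight
$\le n-1$ in $t$ and the $a_k$ with $k\le n$ special.
\end{lem}

\begin{proof}
Use induction. If $n\notin\P$, then $a_n=a_ua_v$. If $n+1\notin\P$, solve
$P_{n+1}$ for the term $2a_n$ of $s_{n+1}$.
\end{proof}

\begin{lem}\label{special}
The special numbers are $2,3,4,7,8$, the Mersenne primes $k\ge31$, and the numbers
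$k\ge16$ for which $k+1$ is a Fermat prime.
\end{lem}

\begin{proof}
Suppose $w^j=2^i\pm1$ with $w,j>1$. If $j$ is odd, $(w^j\mp1)/(w\mp1)$ is an odd
divisor of $2^i$ greater than $1$. So we may take $j=2$. The sign is then $+$, by
reduction mod $4$, and $(w-1)(w+1)=2^i$ gives $w=3$.
\end{proof}

We call the last two kinds \emph{Mersenne} and \emph{Fermat indices}. All are $1$
(mod $3$). A Fermat index is a square, and is $0$ (mod $8$) and $1$ (mod $5$). A
Mersenne index is $7$ (mod $8$), $1$ or $2$ (mod $5$), and $1$ or $3$ (mod $7$).
The \emph{type} $e$ of a Fermat index is $3$. That of a Mersenne index is $4$ or
$6$, according as it is $1$ or $3$ (mod $7$). Put
$$J_3=\{1,3,4\},\qquad J_4=\{1,4,5,6,7\},\qquad J_6=\{1,6,7\}.$$

\begin{lem}\label{gaps}
The following numbers are not in $\P$:
\begin{enumerate}
\item[(i)] $k+j$ for a Fermat index $k>16$ and $j=5,9,11,17,19,49$;
\item[(ii)] $k+j$ for a Mersenne index $k$ of type $e$ and $j=2,8,14,10-e$, and
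also $j=24$ or $48$ according as $k$ is $1$ or $2$ {\rm(mod $5$)};
\item[(iii)] $k+k'+j$ for indices $k,k'$ of the same type $e$ and $j\in J_e$.
\end{enumerate}
\end{lem}

\begin{proof}
The even numbers listed are not divisible by $8$. Each odd one is divisible by
some $r\in\{3,5,7\}$, and a power of $r$ is either a square or $r$ (mod $8$).
Reduction mod $8$ leaves six cases. In (i), $k+9$ and $k+17$ lie between
consecutive squares, and $k+49$ is $2$ (mod $3$). If $k+11=3^i$, then $i\equiv7$
(mod $8$) by reduction mod $32$, while $i\equiv13$ (mod $16$) by reduction mod
$17$. In (ii), $k+2\notin\P$ as $k+1$ is not special. In (iii), $k+k'+1$ is $3$
(mod $5$) when $e=3$.
\end{proof}

\begin{defn}\label{deg}
Let $k>16$ be special. A solution to order $k-1$ is \emph{degenerate at $k$} if
there is a series $U=1+\sum_{j\ge1}u_jq^j$ such that, writing $V=UA=\sum v_jq^j$,
$$u_j=v_j=0\quad\text{whenever } j\le k-2 \text{ and } k+j\notin\P.$$
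\end{defn}

This applies to the $j$ in Lemma~\ref{gaps}(i),(ii) and to all $j\ge2$ with $k+j$
even, as long as $j\le k-2$. In particular $v_2=0$, so $u_1=-a_2$.

Suppose that solutions $(t,A)$ and $(t,A')$ first differ in degree $k$. By
Lemma~\ref{weight}, $k$ is special. With $h=A'-A$ and $\Delta=A'^2-A^2=2hA+h^2$,
\begin{equation}\label{diff}
h_n=\Delta_n=0\quad\text{if all prime power divisors of $n$ are less than $k$.}
\end{equation}
This covers every $n<2k$ not in $\P$. So if $k>16$, both solutions are degenerate
at $k$, with $U=h/(h_kq^k)$.

\section{Reduction to the Sparse Case}

\begin{lem}\label{zero}
If $A$ is degenerate at $k$ and $a_2=0$, then $a_3=a_4=a_8=0$.
\end{lem}

\begin{proof}
We have $u_1=a_6=a_{10}=a_{14}=0$. If $k$ is a Mersenne index, then $v_3$, $P_6$,
$v_5$, $v_8$, $v_9$, $P_{10}$ show in turn that $a_3$, $a_5$, $u_4$, $a_8$, $a_9$,
$a_4$ vanish.

If $k$ is a Fermat index, $v_5,v_9,v_4,v_6$ give $a_5=a_9=0$, $u_3=-a_4$ and
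$a_3a_4=0$. Now $P_{10}$ reads $a_3a_7=ta_4$, so $a_4=0$. Then $v_{11}$, $v_{17}$,
$P_{12}$, $P_{18}$ show in turn that $a_{11}$, $a_{17}$, $a_3$, $a_8$ vanish.
\end{proof}

The extra hypothesis in the next lemma will come from the equations near
degree $2k$.

\begin{lem}\label{second}
Let $A$ be degenerate at an index of type $e$, with $a=a_2\ne0$. Suppose there is
a series $D=\sum_{j\ge-1}D_jq^j$ such that $D$ and $E=2DA+U^2$ satisfy $D_j=E_j=0$
for $j\in J_e$. Then $t=a=\pm1$ and $a_n=a^{n-1}$ for $n\le9$.
\end{lem}

\begin{proof}
Modulo $q^{e+3}$ we have $U=1-aq+u_eq^e$ and $V=q+v_eq^e$. Since
$1,e,e+1\in J_e$, the coefficient of $q^{e+1}$ in
\begin{equation}\label{cube}
EU=2DV+U^3
\end{equation}
reads $0=-6au_e$. Thus $u_e=0$.

If $e=6$, the equations $v_j=0$ and $a_6=a_2a_3$ give
$$(a_3,\dots,a_9)=(a^2,a^3,a^4,a^3,a^4,a^5,a^6).$$
Then $P_6$ gives $2b_2=5a^3-a$, and $P_{10}$ becomes $a^4(a^2-1)^2=0$.

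If $e=4$, they give $(a_3,\dots,a_9)=(a^2,a,a^2,a^3,a^4,a^5,a^6)$. The equations
$E_1=E_4=E_7=0$ then read
$$aD_{-1}+D_0=a,\qquad a^2+(aD_2+D_3)=0,\qquad a^5+a(aD_2+D_3)=0,$$
so again $a^2=1$.

If $e=3$, put $b=a_3$ and $w=-u_7$. Then $a_4=ab$, $a_5=a^2b$, $ab=a_6=a^3b$, and
$a_j=aa_{j-1}+wa_{j-7}$ for $8\le j\le12$. If $b=0$, then $a_{10}=a_{11}=0$ and
$P_{12}$ reads $0=2ta^3$. So $b\ne0$ and $a^2=1$, and by symmetry we may take
$a=1$. From $a_{10}=b$ and $a_{12}=b^2$ we get
\begin{equation}\label{fermat}
b=1+2w,\quad a_{11}=b(1+w),\quad a_9=b(1-w)=a_8+w=a_7+2w.
\end{equation}
Now $P_6$ gives $2b_2=b^2+3b$, and $P_{10}$ and $P_{12}$ become
$$(b-1)(3b^2+7b+1)=0,\qquad (b-1)(5b^2+6b+2)=0.$$
Hence $b=1$ and $w=0$. In all three cases $P_6$ gives $t=a$.
\end{proof}

The series $\Theta=q/(1-q)$ is a solution with $t=1$. We show that it is
determined by its first terms.

\begin{prop}\label{ones}
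If a solution has $t=1$ and $a_n=1$ for $n\le8$, then $A=\Theta$.
\end{prop}

\begin{proof}
We compare $A$ with two series $C$. Each time we put $h=A-C$, $\Delta=A^2-C^2$ and
$$W=(1-q)\bigl(h(C-\Theta)+\tfrac12h^2\bigr),\quad\text{so that}\quad
W_n=\tfrac12(\Delta_n-\Delta_{n-1})-h_{n-1}.$$

First take $C=\Theta$, and suppose $h$ has lowest term $xq^k$. Then $k\ge16$ is
special. Below degree $2k$ we have $\Delta_n=2\sum_{j<n}h_j$, so \eqref{diff}, for
$n=k+2$ and for even $n$, gives $h=xq^k(1-q)+O(q^{2k-1})$. Hence
$W=\frac12x^2q^{2k}(1-q)^3+O(q^{3k-1})$. On the other hand
$h_{2k+1}=\Delta_{2k+1}=0$, while $h_{2v}=h_v$ and $\Delta_{2v}=h_v+2\Delta_v$ for
odd $v$. So $W_{2k+1}=-\frac32x$ if $k$ is odd, and $W_{2k+2}=\frac32x$ if $k$ is
even. In both cases $x=1$.

Now take $C=\Theta(q)+\Theta(q^k)-\Theta(q^{k+1})$, and let $N=k(k+1)$. The
identity $\Theta(\alpha\beta)(1+\Theta(\alpha)+\Theta(\beta))
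=\Theta(\alpha)\Theta(\beta)$ gives
$$C+C^2=\sum_{n\ge1}n\bigl(q^n+q^{kn}+q^{(k+1)n}\bigr).$$
So $C$ and $C+C^2$ agree with multiplicative series in all degrees not divisible
by $N$, and $P_N$ for $A$ gives $h_N=-1$, $\Delta_N=2$. Let $yq^{k'}$ be the
lowest term of $h$. Then $2k-1\le k'\le N-1$, and $k'$ is special unless $k'=N-1$.
In either case $k'\equiv1$ (mod $3$), and $k'+2\notin\P$ (note that $N+1\equiv3$
mod $9$). Statement \eqref{diff} holds with $k'$ for $k$ if $N\nmid n$. Therefore
\begin{itemize}
\item[($*$)] $W_n=0$ if $n<2N$, $n\ne N$, and all prime power divisors of $n-1$
and $n$ are less than $k'$.
\end{itemize}
This includes $n=N+1$, as $\frac12\Delta_N+h_N=0$.

Put $i=k+k'$ and $m=2k+k'$. Special numbers are within $1$ of a power of $2$,
while $N=K(K\pm1)$ for the power of two $K\in\{k,k+1\}$. It follows that the
interval $(k'+1,i)$ contains neither $N$ nor a power of $2$. If $i$ is odd, then
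moreover $N\notin(k'+1,m+3]$, and $i+1,i+3\notin\P$. As before we get
$h=yq^{k'}(1-q)+O(q^{i-1})$, so
$$\tfrac12\Delta=h\Theta+yq^i(1-q)^2+O(q^{m-1}),\qquad W_{i+1}=-3y.$$
If $i$ is even, this contradicts ($*$), because $i,i+1\notin\P$. For $k,k'$ even
use Lemma~\ref{gaps}(iii), and for $k,k'$ odd note that $i+1\equiv15$ (mod $24$).

If $i$ is odd, \eqref{diff} for $n=i-1,i+1,i+3$ gives
$$h=yq^{k'}(1-q)+2yq^i(1-q^2)+O(q^{i+4}).$$
As $C-\Theta=q^k(1-q)+q^{2k}(1-q^2)+O(q^{3k})$, the series $W$ agrees in degrees
$m,\dots,m+3$ with
$$3yq^m(1-2q+2q^3)+\tfrac12y^2q^{2k'}(1-q)^3.$$
In each of the four possible cases we name an $n$ with $W_n\ne0$ to which ($*$)
applies.
\begin{itemize}
\item If $k'>2k-1$ is odd, take $n=m$, which is $15$ (mod $24$).
\item If $k'=2k-1$, take $n=m+3=2(2k+1)$. Here $2k+1\notin\P$, and $n-1=4k+1$ is
divisible by $5$, hence not in $\P$ by Lemma~\ref{special}.
\item If $k'>2k+2$ is even, take $n=m+3=k'+2K+1<K^2$. It is divisible by $3$, and
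a non-trivial power of $3$ which is $1$ (mod $K$) is at least $3^{K/4}>K^2$.
\item If $k'=2k+2$, take $n=m+1=2^{\ell+2}-1$, where $K=2^\ell$. As $\ell>3$ is
prime and $\ell+1$ is a power of $2$, we have $3\mid\ell+2$. So $n\notin\P$ by
Lemma~\ref{special}.\qedhere
\end{itemize}
\end{proof}

\section{Mandelbrot Polynomials}

Larsen's polynomials $M_n(y)$ are defined by
$$G(z)=1+\sum_{n\ge1}M_n(y)z^n,\qquad G(z)^2=G(z^2)+2yz.$$
Thus $M_1=y$, and for $n\ge2$,
\begin{equation}\label{rec}
M_n=\tfrac12\bigl(M_{n/2}-M_{n/2}^2\bigr)-\sum_{0<i<n/2}M_iM_{n-i},
\end{equation}
where $M_{n/2}=0$ for odd $n$. We find $M_2=y(1-y)/2$, $M_3=-yM_2$,
$$M_4=\tfrac14M_2\cdot(5y^2-y+2),\qquad M_5=\tfrac14M_3\cdot(7y^2-3y+2).$$
In general $M_n\in\Z[\frac12][y]$ has degree $n$ and leading coefficient
\begin{equation}\label{lead}
2^n\binom{1/2}{n}=\pm\frac{1\cdot3\cdots(2n-3)}{n!}
=\pm\frac1{2^n(2n-1)}\binom{2n}n.
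\end{equation}

The next proof uses the critical orbit of $z^2-2c$, as in \cite[\S6]{L}. It ends
with Darboux's method, familiar from the enumeration of trees \cite{Otter}.

\begin{lem}\label{arch}
If $c\in\C$ and $|c^2-c|\ge1$, then $M_n(c)\ne0$ for $n\ge2^{148}$.
\end{lem}

\begin{proof}
Set $y=c$. By induction, the partial sums of $\sum_{n\ge1}|M_n(c)|(2|c|+1)^{-n}$
are at most $1$. Let $\rho>0$ be the minimum of $1$ and the radius of convergence
of $G$. If $B$ is the maximum of $|G|$ on $|z|=\sigma<\rho$, then $|c|\sigma\le B$
by Cauchy's inequality, and $B^2\le B+2|c|\sigma\le3B$. So $|G|\le3$ for
$|z|<\rho$, and $|c|\rho\le3$.

Define $I_0=-2c$, $I_{j+1}=I_j^2+I_0$, and functions $F_j(z)=G(z^2)-I_jz$ on
$|z|<\sqrt\rho$. Then
\begin{equation}\label{graeffe}
F_0=G^2,\qquad F_j(z)F_j(-z)=F_{j+1}(z^2).
\end{equation}
So $F_3(z^8)$ is the square of $\prod_{\zeta^8=1}G(\zeta z)=1-\frac12I_3z^8+\cdots$.
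With $\lambda=|I_3|\rho^8$, Cauchy's inequality gives $\lambda^2/4\le3+\lambda$,
so $\lambda\le6$. Our hypothesis gives $|I_1|\ge4-|I_0|$ and
$|I_1/I_0|^2=|2c-1|^2\ge3$. Hence $|I_0|\le0.6|I_1|$, and in turn $|I_1|\ge2.5$,
$|I_2|\ge4.75$, $|I_3|>19$. Thus $\rho^8<1/3$, which implies
$\frac{16}{15}\rho<\sqrt\rho$.

As $\rho<1$ is the radius of convergence of $\sqrt{F_0}$, there is a zero $z_0$ of
$F_0$ with $|z_0|=\rho$. It is simple, and there is no other zero. Otherwise, by
\eqref{graeffe}, $F_j$ would have two zeros, counted with multiplicity, tending to
$0$ as $j\to\infty$. This is impossible because $z/G(z^2)$ is injective near $0$.

Therefore $G(z_0z)=\sqrt{1-z}\,H(z)$, where $H$ is holomorphic and zero-free on
$|z|\le16/15$ and $H(0)=1$. On the boundary $|F_0(z_0z)|<10$, so $|H|<16$
throughout. Cauchy's inequality, and Harnack's inequality for $\log(16/|H|)$, give
$$|H_j|\le16(15/16)^j,\qquad |H(1)|\ge16^{-30}.$$
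Write $\sqrt{1-z}=\sum\gamma_nz^n$, with $\gamma_n=0$ for $n<0$. For $n\ge6$ and
$j\ge0$ we have $|\gamma_{n-j}/\gamma_n-1|\le40j^3/n$. Indeed, if $j\le n/2$ the
ratio lies in $[1,e^{6j/n}]$, as $\gamma_{i-1}/\gamma_i=1+3/(2i-3)$. If $j>n/2$,
use $|\gamma_{n-j}|\le1$ and $|\gamma_n|\ge1/(4n^2-1)$. Since
$M_n(c)z_0^n=\sum_jH_j\gamma_{n-j}$, we get
$$\Bigl|\frac{M_n(c)z_0^n}{\gamma_n}-H(1)\Bigr|
\le\frac{640}n\sum_jj^3\Bigl(\frac{15}{16}\Bigr)^j
\le\frac{640\cdot6\cdot16^4}n<\frac{16^7}n.$$
For $n\ge16^{37}$ the last quantity is at most $|H(1)|$.
\end{proof}

\begin{lem}\label{AP}
Let $r<p$ be a prime not dividing $p-1$. An arithmetic progression of $2r$
integers $\ge p$ with difference $p-1$ is not contained in $\P$.
\end{lem}

\begin{proof}
Two of its terms are divisible by $r$, and at most one by $r^2$.
\end{proof}

\begin{prop}\label{roots}
Let $p=2^\ell-1\ge31$ be prime. Suppose $M_n(c)=0$ for all $1\le n\le(p+1)/2$ such
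that $1+n(p-1)\notin\P$. Then $c\in\{0,1\}$.
\end{prop}

\begin{proof}
Call such $n$ \emph{admissible}, and suppose first that $\ell<521$. For
$\ell=5,17,89,107$, the prime $7$ divides $3p-2$. For $\ell=7,31,61,127$, the
primes $11,9241,37,11$ respectively divide $2p-1$. Reduction mod $40$ shows that
none of these numbers is a power of the prime named. So $2$ or $3$ is admissible,
and we are done. For $\ell=13$, both $5$ and $9$ are admissible ($31\cdot1321$ and
$11\cdot6701$). For $\ell=19$, so are $4$ and $8$ ($5\cdot419429$ and
$11\cdot381299$). By Gauss's lemma, the irreducible quadratic factors of $M_5$ and
$M_4$ do not divide $M_9$ and $M_8$ respectively, whose leading coefficients are
$715/128$ and $-429/128$.

Now let $\ell\ge521$. Fix an odd prime $\pi$, and call $n\ge0$ \emph{good} if its
digits in base $\pi$ are less than $\pi/2$. Then $\pi\nmid\binom{2n}n$, so the
roots of $M_n$ are integral at $\pi$ by \eqref{lead}. Since
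$e^{0.84\ell}>\ell2^\ell$, some prime $r\le\ell$ does not divide $\pi(p-1)$.

We claim that every class mod $r$ contains two good numbers below $p/2$. This is
clear if $\pi>4r$. Otherwise choose a power $Q$ of $\pi$ with $r\le Q\le4r^2$, and
let $T$ be the set of good numbers below $Q$. As $T+T=\{0,\dots,Q-1\}$, the set
$T$ meets at least $\sqrt r$ classes. By Cauchy--Davenport, $T+QT+\dots+Q^{j-1}T$
meets every class when $j=\lceil\sqrt r\rceil+1$. So does its translate by $Q^j$.
Both sets consist of good numbers below $2(4\ell^2)^{\sqrt\ell+2}<p/2$, which
proves the claim.

Thus $r\mid1+n(p-1)$ for two good $n<p/2$. At most one power of $r$ strictly
between $1$ and $p^2$ is $1$ (mod $p-1$), so one of these $n$ is admissible. Hence
$c$ is algebraic and integral at $\pi$. It is also integral at $2$: by
\eqref{rec}, $M_n$ maps $\Z$ to $\Z$, so $n!M_n\in\Z[y]$, and this polynomial has
odd leading coefficient.

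So $c$ is an algebraic integer. If $c\ne0,1$, the norm of $c^2-c$ is a non-zero
integer, and some conjugate of $c$ satisfies the hypothesis of Lemma~\ref{arch}.
But Lemma~\ref{AP} provides an admissible $n\ge2^{148}$.
\end{proof}

\section{Sparse Solutions}

\begin{lem}\label{six}
If a solution has $a_2=a_3=a_4=a_8=0$, then $a_n=0$ unless $n\equiv1$
{\rm(mod $6$)}, and
\begin{equation}\label{mahler}
A(q)^2=\sum_{j\ \rm odd}s_{2^j}A(q^{2^j}).
\end{equation}
\end{lem}

\begin{proof}
Among the $n$ with $a_n\ne0$, let $k$ be the least even one and $m$ the least odd
one which is not $1$ (mod $6$). Each is infinite or in $\P$. We have $s_n=0$ for
odd $n<k$. If $k$ is finite, $s_{k+1}=2a_k$ forces $k+1\in\P$, so $k$ is a Fermat
index.

Suppose $m<2k$. Then $s_{m+1}=2a_m$, and $s_n=0$ for even $n<m$ with
$n\not\equiv2$ (mod $6$). As $m$ is not special, $m+1=2^jv$ with $v$ odd and
$1<v<k$. So $P_{m+1}$ reads $2a_m=s_{2^j}a_v$. This forces $2^j\equiv2$ and
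$v\equiv1$, hence $m\equiv1$ (mod $6$), a contradiction.

If $k$ is finite, it follows that $m>2k+1$, since $2k+1\notin\P$. Then $P_{2k+2}$
reads $0=2ta_k$. So $k=m=\infty$. Now $s_n=0$ unless $n\equiv2$ (mod $6$), and
\eqref{mahler} restates the equations $P_n$ for even $n$.
\end{proof}

\begin{prop}\label{sparse}
If a solution has $a_2=a_3=a_4=a_7=a_8=0$, then $A=q$.
\end{prop}

\begin{proof}
Otherwise let $cq^p$ be the lowest term of $A-q$. As $(t,q)$ is a solution, $p$ is
special, so $p=2^\ell-1\ge31$. Note that $a_n=0$ if $1<n\le p^2$ and $n\notin\P$.
Let $\Gamma$ be the power series with constant term $1$ such that
$$\Gamma(z_\ell,z_{\ell+1},\dots)^2=\Gamma(z_\ell^2,z_{\ell+1}^2,\dots)
+\sum_{j\ge\ell}s_{2^j}z_j.$$
Here $s_{2^\ell}=2c$. By \eqref{mahler}, substituting $z_j=q^{2^j-2}$ in $\Gamma$
gives $A/q$ modulo $q^{p^2}$.

A monomial $z_{j_1}\cdots z_{j_d}$ becomes $q^{w(p+1)-2d}$, where
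$w=\sum2^{j_\nu-\ell}$. Call $w-d$ its \emph{excess}. A monomial of greater excess
giving the same power of $q$ must have smaller $w$, and so at most $d-(p+1)/2$
factors. If $d\le(p+1)/2$, there is no such monomial. The monomials of excess $0$
are the powers of $z_\ell$, so $a_{1+n(p-1)}=M_n(c)$ for $n\le(p+1)/2$. By
Proposition~\ref{roots}, $c=1$.

Let $j>\ell$ be least with $s_{2^j}\ne0$, and suppose $j<2\ell$. Then
$$\Gamma=1+z_\ell+\frac{s_{2^j}z_j}{2(1+z_\ell)}+\text{terms of greater excess}.$$
So $a_{2^j-1+n(p-1)}\ne0$ for $0\le n\le(p-1)/2$. These indices are at most $p^2$,
so they lie in $\P$. This contradicts Lemma~\ref{AP}, with $r$ a prime factor of
$2^{\ell-2}-1$.

Hence $A^2=A(q^2)+2A(q^{p+1})+O(q^{2N})$, where $N=p(p+1)$. Solving,
$$A=q+q^p+\frac{q^{N-1}}{1+q^{p-1}}+O(q^{2N-3}).$$
Since $N-1+(p-1)^2=p(2p-1)$, we get $a_{p(2p-1)}=1$, although $a_{2p-1}=0$.
\end{proof}

\begin{prop}\label{linear}
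If a solution with $a_2=0$ is degenerate at $k$, then $A=q$. Only the conditions
of Definition~\ref{deg} with $j\le49$ are needed.
\end{prop}

\begin{proof}
By Lemmas \ref{zero} and \ref{six}, $A=qg(q^6)$ for some series $g(z)$. By
Proposition~\ref{sparse}, it suffices to rule out $c=a_7\ne0$. Take $y=c$ in $G$,
write $1/G=\sum L_n(c)z^n$, and put $d=s_{32}/2$. Modulo $z^{10}$, \eqref{mahler}
reads $g^2=g(z^2)+2cz+2dz^5+2c^2z^9$, so $g=G+dz^5/G+c^2z^9$. Thus
\begin{equation}\label{55}
0=a_{55}=M_9(c)+c^2+dL_4(c).
\end{equation}

If $k$ is a Fermat index, $v_{19}=v_{49}=0$ give $a_{19}=a_{49}=0$. The first
means $M_3(c)=0$, so $c=1$ and $G=1+z$. The second gives $d=0$, contrary to
\eqref{55}.

If $k$ is a Mersenne index, the conditions for odd $j$ give $U=q/A$ through degree
$\min(48,k-3)$. In this range, then, $(1/g)_n=0$ whenever $k+6n\notin\P$. We have
$$L_1=-c,\qquad L_3=\tfrac12c^2(3-5c),\qquad L_4=\tfrac18c(35c^3-30c^2+5c-2),$$
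and the recursions give
$$\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\ \hline
-M_n(-2)&2&3&6&18&54&183&636&2316&8610\\
L_n(-2)&2&7&26&103&416&1714&7142&30049&
\end{array}$$
If $k\equiv1$ (mod $5$), then $L_4(c)=0$. The cubic factor is irreducible, so it
divides $M_9(y)+y^2$ in $\Z[\frac12][y]$ by \eqref{55}. At $y=-2$ this says that
$103$ divides $8606=2\cdot13\cdot331$, which is false. So $k\equiv2$ (mod $5$),
$k\ge127$, and $(1/g)_8=0$. As $L_1(c)\ne0$, the type is $6$, so $35\mid k+18$ and
$L_3(c)=0$. Thus $c=3/5\equiv-2$ (mod $13$). Now \eqref{55} gives $d\equiv0$, so
$(1/g)_8\equiv30049\equiv6$ (mod $13$), a contradiction.
\end{proof}

We also need to know that no other solutions come close to $A=q$. By a
\emph{valued field} we mean a field with a valuation $|\cdot|$, of any rank,
written multiplicatively and trivial on $\Q$. In such a field $O(x)$ and $o(x)$
denote elements of absolute value $\le|x|$ and $<|x|$ respectively.

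\begin{lem}\label{isolated}
If a solution over a valued field has $|t|=1$ and $|a_n|<1$ for $2\le n\le513$,
then $A=q$.
\end{lem}

\begin{proof}
Let $\epsilon$ be one of $a_2,\dots,a_{513}$ of greatest absolute value. By
Proposition~\ref{sparse}, we may assume $\epsilon\ne0$. In this range
$s_{n+1}=2a_n+O(\epsilon^2)$. So $a_n=O(\epsilon^2)$ if $n\notin\P$, and also, by
$P_{n+1}$, if $n+1\notin\P$ and $n\not\equiv1$ (mod $4$). For odd $m\ge3$, $P_{2m}$
gives
\begin{equation}\label{chain}
2a_{2m-1}\equiv b_m\equiv a_m+2ta_{m-1}\pmod{O(\epsilon^2)}.
\end{equation}
Every odd $n\ge3$ lies on a chain $m,2m-1,4m-3,\dots$ with $m\equiv3$ (mod $4$).
The special starting points are $3,7,31,127$. The chains from the last three
contain $385,481,253\notin\P$ respectively, and that from $3$ contains
$33,513\notin\P$. It follows from \eqref{chain} that
$$a_n=O(\epsilon^2)\quad\text{unless }n\in\{1,2,3,4,5,8,9,16,17\}.$$
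(For $a_{256}$, take $m=257$.) In particular $b_7,b_{17}=O(\epsilon^2)$, and
$s_n=2a_{n-1}+O(\epsilon^3)$ for $n\ge35$.

We now use $ts_{uv}=b_ub_v-a_ua_v$, together with \eqref{chain} for $m=17,9,5,3$.
First, $P_{273}$ gives $a_{16}a_{17}=O(\epsilon^3)$, so
$a_{16},a_{17},b_9=o(\epsilon)$. Next, $P_{142}$ gives $a_{71}=O(\epsilon^3)$, and
then $P_{72}$ gives $a_8a_9=o(\epsilon^2)$. So $a_8,a_9,b_5=o(\epsilon)$.

At this point $s_n=2a_{n-1}+o(\epsilon^2)$ for $n\ge11$. So if $m\equiv1$ (mod $6$)
and $m\ge19$, then $P_{2m}$ gives $2a_{2m-1}=a_m+o(\epsilon^2)$. Following chains
to $145$ and $385$, we get $a_{19},a_{25}=o(\epsilon^2)$. Then $P_{20}$ gives
$a_4a_5=o(\epsilon^2)$, so $a_4,a_5,b_3=o(\epsilon)$. Therefore
$|a_2|=|a_3|=|\epsilon|$ and $|s_7|=|\epsilon|^2$.

By $P_{26}$ and $P_{14}$ we have $a_{13},b_7=o(\epsilon^2)$. So
$|a_7|=|\epsilon|^2$ and $|s_{21}|=|b_3b_7-a_3a_7|=|\epsilon|^3$. But $P_{35}$ gives
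$a_2a_{17}=O(\epsilon^3)$, and $P_{15}$ gives $a_5(2b_5-a_3)=O(\epsilon^3)$. Hence
$a_5,a_{17}=O(\epsilon^2)$, and every term $a_ia_{21-i}$ of $s_{21}$ is
$o(\epsilon^3)$. This is a contradiction.
\end{proof}

\section{The Inverse Limit}

\begin{lem}\label{pole}
Consider a solution over a valued field with $|t|=1$. Suppose that $k>16$ is the
least index with $|a_k|>1$. Then $k$ is special, and the reduction $\bar A$, a
solution to order $k-1$ over the residue field, is degenerate at $k$ and has
$\bar a_2=0$.
\end{lem}

\begin{proof}
Put $x=a_k$. By Lemma~\ref{weight}, $k$ is special and $a_n=O(x)$ for $n\le2k-2$.
For $j\le k-2$, let $u_j$ be the residue of $a_{k+j}/x$. The residue of
$s_{k+j}/x$ is then $2(U\bar A)_j$. If $k+j\notin\P$, both residues vanish by
$P_{k+j}$. So $\bar A$ is degenerate at $k$. Suppose $|a_2|=1$.

For any Mersenne index $p$, $P_{p+2}$ expresses $a_{p+1}+a_2a_p$ in terms of
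coefficients of degree less than $p$. So the term $a_{2p-1}$ cancels in
$s_{2p+1}-a_2s_{2p}$, and the part quadratic in $a_p$ is $-3a_2a_p^2$. Thus
$P_{2p}$ and $P_{2p+1}$ give a relation
$$3a_2a_p^2=\alpha a_p+\beta,$$
where $\alpha,\beta$ are polynomials of weights $\le p$ and $\le2p-1$ in $t$ and the
special coefficients of degree less than $p$. Taking $p=k$ shows that $k$ is not a
Mersenne index. If $2k-1$ is one, taking $p=2k-1$ gives $a_p=O(x^2)$. In any case,
$a_n=O(x^2)$ for $n\le2k+4$.

For $-1\le j\le4$, let $D_j$ be the residue of $a_{2k+j}/x^2$. The residue of
$s_{2k+j}/x^2$ is $E_j$, where $E=2D\bar A+U^2$. By $P_{2k+j}$, we have $D_j=E_j=0$
for $1\le j\le4$. Lemma~\ref{second} applies, and gives $u_3=v_3=0$. The
coefficient of $q^3$ in \eqref{cube} now reads $0=-\bar a_2^3$, a contradiction.
\end{proof}

Let $R$ be the quotient of $\C[t^{\pm1},a_2,a_3,\dots]$ by all the equations $P_m$.
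Let $R_n\subset R$ be the subalgebra generated by $t^{\pm1},a_2,\dots,a_n$. Thus
$\X$ is the set of $\C$-points of $R$, and $R_n$ defines a closed subset of $\X_n$.

\begin{prop}\label{integral}
For all sufficiently large $n$, $R$ is integral over $R_n$.
\end{prop}

\begin{proof}
As $k$ varies, the conditions of Definition~\ref{deg} with $j\le49$ form only
finitely many different systems of polynomial equations in the $a_i$ and $u_i$.
Take one of them, together with $a_2=0$ and all the $P_m$. By
Proposition~\ref{linear}, $a_2,\dots,a_{513}$ lie in the radical of the resulting
ideal, and finitely many $P_m$ suffice for this. So there is $n_0\ge513$ such that
a solution to order $k-1\ge n_0$, degenerate at $k$ and with $a_2=0$, has
$a_2=\dots=a_{513}=0$.

Suppose $n\ge n_0$ and $R$ is not integral over $R_n$. By the valuative criterion,
there is a homomorphism from $R$ to a valued field which sends $R_n$, but not every
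$a_k$, into the valuation ring. By Lemma~\ref{pole} and the choice of $n_0$, the
resulting solution has $|a_i|<1$ for $2\le i\le513$. By Lemma~\ref{isolated} it is
$A=q$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For an ideal $I\subset R$, let $Z(I)\subset\X$ be its zero set. For large $n$,
Proposition~\ref{integral} and lying over show that $\psi_n(Z(I))$ is the zero set
of $I\cap R_n$. In particular $\psi_n(\X)$ is closed. It remains to find one $n$
for which $\psi_n$ is injective.

Call $I$ \emph{bad} if for every $n$ there are distinct $f\in Z(I)$ and $f'\in\X$
with $\psi_n(f)=\psi_n(f')$. The union $I$ of a chain of bad ideals is bad. Indeed,
given a large $n$, some member $I'$ of the chain has $I'\cap R_n=I\cap R_n$,
because $R_n$ is Noetherian. Take a pair $f,f'$ for $I'$. Some point of $Z(I)$ has
the same truncation, and it differs from at least one of them.

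Suppose no $\psi_n$ is injective. Then $0$ is bad, so there is a maximal bad ideal
$I$. Choose pairs $f_i\in Z(I)$, $f_i'\in\X$ which first differ in degrees
$16<k_1<k_2<\cdots$, all of one type $e$. By maximality, \emph{an element of $R$
which vanishes at $f_i$ for all large $i$ lies in $I$, and so vanishes at $f_1$.}

Let $A_+$ and $A_-$ be the even and odd parts of $A$, and define $U\in R[[q]]$ by
$$U=1-\frac{A_+}{A_-}\quad(e=3),\qquad
U=\frac{q(1+a_2A_+)}{A_-}-a_2q\quad(e=4,6).$$
For a pair of type $e$ whose difference $h$ has lowest term $xq^k$, statement
\eqref{diff} for $n=k+2$ and for even $n<2k$ determines the even parts of $h$ and
$hA$ modulo $q^{2k}$. Solving for the odd part of $h$ gives
$$h=xq^kU+O(q^{2k-1}).$$
So $U_j$ and $(UA)_j$ vanish at $f_i$ whenever $j\le k_i-2$ and $k_i+j\notin\P$.

Now put $k=k_1$ and let $j\in J_e$. By Lemma~\ref{gaps}(iii), $U_{k+j}$ and
$(UA)_{k+j}$ vanish at $f_i$ for all large $i$, and hence at $f_1$. For the pair
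$f_1,f_1'$, write $h=xq^kU+x^2q^{2k}D$. Then $D=O(q^{-1})$ and
$$\Delta=2xq^kUA+x^2q^{2k}(2DA+U^2)+O(q^{3k-1}).$$
By Lemma~\ref{gaps}(iii) and \eqref{diff}, $h_{2k+j}=\Delta_{2k+j}=0$. (For $j=4$,
recall that $k+2\notin\P$.) Hence $D$ and $2DA+U^2$ vanish in all degrees
$j\in J_e$.

If $a_2\ne0$, then Lemma~\ref{second} and Proposition~\ref{ones}, with the sign
involution if necessary, give $f_1=f_1'$. If $a_2=0$, so does
Proposition~\ref{linear}. This contradiction proves the theorem.
\end{proof}

\section{Truncation at Degree Sixteen}

The computation \cite[Lemma~5.2]{L} solves $P_6,P_{10},P_{12},P_{14},P_{15}$ on the
loci where one of three explicit matrices drops rank. The equations $v_j=0$ of
Definition~\ref{deg}, for $j\le15$, give a linear relation among the rows of one
of these matrices. The result, which we have not recomputed, therefore implies:
\begin{itemize}
\item[($\dagger$)] If $A$ is degenerate at some $k$, then either $a_2=0$, or
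$a_3=1$ and $t=a_2=a_4=\pm1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{sixteen}]
For closedness, we show that every $\C$-point $y$ of $R_{16}$ lifts to $\X$. Minimal
primes of $R_{16}$ are contractions of primes of $R$. So there is a homomorphism
from $R$ to a valued field which sends $R_{16}$ into the valuation ring, with
reduction $y$. If it sends all of $R$ there, then $y$ lies under a maximal ideal of
$R$, whose residue field is $\C$ by Proposition~\ref{integral}.

Otherwise let $x=a_k$ be as in Lemma~\ref{pole}. If $k=31$, then
Lemma~\ref{weight}, $P_{62}$ and $P_{92}$ give $a_{61}=-x^2/2+O(x)$ and
$a_{91}=x^3/2+O(x^2)$. This is impossible, as $a_{91}=a_7a_{13}$. So $k\ge127$. The
proof of Lemma~\ref{six} for degrees $\le55$, and the proof that $a_7=0$ in
Proposition~\ref{linear}, use $P_m$ only for $m\le56$. They therefore apply to
$\bar A$, and $y$ is the truncation of a solution with $A=q$.

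For injectivity, suppose two solutions first differ in degree $k>16$. Both are
degenerate at $k$. By ($\dagger$), Proposition~\ref{linear} and symmetry, we may
assume $t=a_2=a_3=a_4=1$. Then $P_6$ gives $a_5=a_6=1$, so $u_3=u_4=0$. If $k$ is a
Fermat index, \eqref{fermat} holds with $b=1$. If $k$ is a Mersenne index,
$a_{6+j}=1-ju_6$ for $j=1,2,3$, and $P_{10}$ gives $u_6=0$. In both cases
$a_7=a_8=1$. By Proposition~\ref{ones}, the two solutions coincide.
\end{proof}

\end{document}
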